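\documentclass{article}
\usepackage{a4}
\usepackage{amsmath,amssymb}

\newenvironment{prf}{\par\noindent{\bf Proof.}}{\par\rightline{$\Box$}}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{defin}{Definition}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\s{\mathfrak{s}}
\def\gsl{\mathfrak{sl}}
\def\gso{\mathfrak{so}}
\def\gsp{\mathfrak{sp}}
\def\Sp{\mathbf{Sp}}

\title{A short classification of smooth legendrian varieties\\ generated by quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I give a short proof of Buczy\'nski's theorem that a smooth irreducible legendrian variety generated by
quadrics is a subadjoint variety. One explicit formula turns the quadrics into the bracket of a simple
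Lie algebra, whose subadjoint variety is the given one. Dynkin types enter only in naming the answers.
\end{abstract}

\tableofcontents

\section{Introduction}

This article reproves the main theorem of Buczy\'nski's paper \cite{B}: a smooth irreducible legendrian
variety $X\subset\P(V)$ whose ideal is generated by quadrics is homogeneous, and it belongs to the list
of subadjoint varieties. The full statement is theorem \ref{final}.

Homogeneity comes from identifying the quadrics through $X$ with the Lie algebra $\g$ of its
symplectic symmetries. The long part of \cite{B} is the subsequent search for all possible pairs
$(\g,V)$. My point is that the search can be skipped by using the same identification a second time.
The Casimir tensor of $\g$ supplies explicit quadrics through $X$. They must be elements of $\g$, and
they are exactly what is needed to make
$$\gsl_2\oplus\g\oplus(\C^2\otimes V)$$
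a simple Lie algebra with subadjoint variety $X$.

The argument needs no information on any weight of $V$ but the highest, no dimension count and no
distinction between simple and non-simple $\g$. It relies only on textbook Lie theory: Borel's fixed
point theorem, roots and highest weights, and, to write out the final list, the list of Dynkin
diagrams \cite{Bor,Bou,H}.

Section \ref{definitions} fixes the language, and section \ref{group} proves homogeneity.
Section \ref{subadjoint} describes the subadjoint varieties and compares the present proof with
earlier work. Section \ref{representations} contains two lemmas on representations. The new argument
is in section \ref{quadrics}, where a reader who knows \cite{B} may start after a glance at
lemma \ref{casimir}.

\subsection{Acknowledgements}

The statements of section \ref{group} and lemma \ref{semisimple} are Buczy\'nski's
\cite[\S\S6, 8.1, 9.1]{B}; they are proved here from scratch. Lemma \ref{casimir} is the easy half of
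the description, due to Kostant and Lichtenstein \cite{L}, of the equations of a highest weight orbit.
The form of the bracket in subsection \ref{bracket} is classical. It goes back to Freudenthal and to
Yamaguti and Asano \cite{YA}; see also \cite[\S4]{E} and \cite[\S2.2]{CS}. What I add is
proposition \ref{key}, which joins these ingredients.

\section{Basic definitions}\label{definitions}

The ground field is $\C$. Let $V$ be a vector space of dimension $2n\ge2$ with a symplectic form
$\omega$, and let $\perp$ denote orthogonality with respect to $\omega$. Throughout,
$X\subset\P(V)$ is a non-empty, closed, smooth and irreducible subvariety, and $\hat X\subset V$ is
its affine cone. For $z\in\hat X\setminus\{0\}$ let $T_z\subset V$ be the tangent space to $\hat X$
at $z$. Note that $z\in T_z$.

\begin{defin}
$X$ is \textbf{legendrian} if $T_z^\perp=T_z$ for all $z\in\hat X\setminus\{0\}$. It is
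\textbf{generated by quadrics} if its homogeneous ideal is generated by quadratic forms.
\end{defin}

The ideal of a variety generated by quadrics contains no non-zero linear form, so its cone spans $V$.
Allowing linear generators as well would add only the linear spaces:

\begin{rem}\label{degenerate}
If $X$ is legendrian and lies in a hyperplane, then $\hat X$ is a Lagrangian linear subspace.
\end{rem}

\begin{prf}
Write the hyperplane as $u^\perp$ with $u\ne0$. Then $u\in T_z^\perp=T_z$ for every
$z\in\hat X\setminus\{0\}$. Hence $z+tu\in\hat X$ for small $t$, and therefore for all $t$.
So $\hat X$ is invariant under translation by $\C u$. Being smooth at $u$, it is smooth at $0$, and a
cone which is smooth at its vertex is linear.
\end{prf}

An endomorphism $A$ of $V$ lies in $\gsp(V)$ if and only if the bilinear form $\omega(Ax,y)$ is
symmetric. Thus
$$A\longmapsto q_A,\qquad q_A(z):=\omega(Az,z),$$
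is a linear bijection from $\gsp(V)$ to the space of quadratic forms on $V$. The differential of
$q_A$ at $z$ is $2\omega(Az,\cdot)$.

For $x,y\in V$ define $x\odot y=y\odot x\in\gsp(V)$ by
\begin{equation}\label{product}
(x\odot y)z:=\omega(x,z)\,y+\omega(y,z)\,x,
\qquad\text{so that}\qquad
q_{x\odot y}(z)=2\,\omega(x,z)\,\omega(y,z).
\end{equation}
The same notation applies in any symplectic vector space.

\section{The group of symmetries}\label{group}

Let $G$ be the identity component of the algebraic subgroup of $\Sp(V)$ preserving $\hat X$, and let
$\g\subset\gsp(V)$ be its Lie algebra.

\begin{lem}\label{dictionary}
Let $X$ be legendrian and $A\in\gsp(V)$. Then $A\in\g$ if and only if $q_A$ vanishes on $\hat X$.
\end{lem}

\begin{prf}
Let $z\in\hat X\setminus\{0\}$. If $A\in\g$, then $Az$ and $z$ both lie in $T_z$, so $q_A(z)=0$.
Conversely, if $q_A$ vanishes on $\hat X$, then its differential at $z$ vanishes on $T_z$, so
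$Az\in T_z^\perp=T_z$. The vector field $z\mapsto Az$ is therefore tangent to the closed submanifold
$\hat X\setminus\{0\}$ of $V\setminus\{0\}$, and its flow $\exp(tA)$ preserves $\hat X$.
\end{prf}

\begin{theo}\label{homogeneous}
If $X$ is legendrian and generated by quadrics, then $G$ acts transitively on
$\hat X\setminus\{0\}$, and hence on $X$.
\end{theo}

\begin{prf}
By lemma \ref{dictionary} the forms $q_A$ with $A\in\g$ generate the ideal of $X$. So $T_z$ is the
common kernel of their differentials, that is, $T_z=(\g z)^\perp$. It follows that
$\g z=T_z^\perp=T_z$. All orbits in the connected manifold $\hat X\setminus\{0\}$ are thus open, and
there is only one.
\end{prf}

\section{Subadjoint varieties}\label{subadjoint}

\subsection{Definition and list}

Let $\s$ be a simple Lie algebra, with a chosen Cartan subalgebra and positive roots. Let $\theta$ be
the highest root, $\theta^\vee$ its coroot, and $\s_j$ the eigenspace of
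$\operatorname{ad}\theta^\vee$ with eigenvalue $j$.

\begin{defin}\label{def_subadjoint}
Suppose that $\s_0=\C\theta^\vee\oplus\s_0'$ with $\s_0'$ a semisimple subalgebra, and that $\s_1$ is a
non-zero irreducible $\s_0'$-module. If the orbit of the highest weight line in $\P(\s_1)$ is not all
of $\P(\s_1)$, it is called the \textbf{subadjoint variety} of $\s$.
\end{defin}

This is the usual notion. The conditions hold exactly when $\s$ is not of type $A$ or $C$, and the
orbit is then the legendrian variety of lines through a point of the closed orbit in $\P(\s)$
\cite[\S1]{LM2}. I need only the following reading of the Dynkin diagrams.

\begin{prop}\label{list}
Every subadjoint variety appears in table \ref{table}.
\end{prop}

\begin{prf}
The simple roots of $\s$ are non-negative on $\theta^\vee$, and those vanishing on it are the simple
roots of $\s_0'$. The ranks of $\s$ and $\s_0'$ differ by one, so exactly one simple root $\alpha$ is
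not orthogonal to $\theta$. Since $\s_1\ne0$, we have $\alpha(\theta^\vee)=1$. These two facts exclude
type $A$.

The diagram of $\s_0'$ is that of $\s$ with $\alpha$ deleted. A difference of simple roots is never a
root, so $\alpha$ gives the lowest weight of $\s_1$. Hence the highest weight of $\s_1^*$ takes the
value $-\alpha(\beta^\vee)$ on each remaining simple coroot $\beta^\vee$. The root $\alpha$ and these
Cartan integers are displayed in \cite[Planches I--IX]{Bou}.

In type $C_\ell$ with $\ell\ge2$ (including $B_2$) one gets the standard module of
$\gsp_{2\ell-2}$, where the orbit is the whole projective space. The remaining types give the modules
in the table, all of which are self-dual.
\end{prf}

\begin{table}[hbt]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\s$ & $\alpha$ & $\s_0'$ & $\s_1$ & highest weight orbit\\
\hline
$\gso_{n+4}$, $n\ge3$ & $\alpha_2$ & $\gsl_2\oplus\gso_n$ & $\C^2\otimes\C^n$
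  & $\P^1\times Q^{n-2}\subset\P^{2n-1}$\\
$G_2$ & $\alpha_2$ & $\gsl_2$ & $\operatorname{Sym}^3\C^2$ & twisted cubic in $\P^3$\\
$F_4$ & $\alpha_1$ & $\gsp_6$ & $\Lambda^3_0\C^6$ & $Gr_L(3,6)\subset\P^{13}$\\
$E_6$ & $\alpha_2$ & $\gsl_6$ & $\Lambda^3\C^6$ & $Gr(3,6)\subset\P^{19}$\\
$E_7$ & $\alpha_1$ & $\gso_{12}$ & half-spin & $\mathbb{S}_6\subset\P^{31}$\\
$E_8$ & $\alpha_8$ & $\mathfrak{e}_7$ & $\C^{56}$ & $E_7/P_7\subset\P^{55}$\\
\hline
\end{tabular}
\caption{The subadjoint varieties. Simple roots are numbered as in \cite{Bou}.}
\label{table}
\end{table}

\subsection{Digression on earlier proofs}

Nothing in this subsection is used later.

After proving homogeneity, Buczy\'nski \cite[\S9]{B} treats $G_2$ and the non-simple groups
separately, shows that the weights of $V$ have multiplicity one, and studies angles between roots.
He then compares dimensions type by type, using a computer for $F_4$, $E_6$, $E_7$ and $E_8$.
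This part could be replaced by quoting another classification of homogeneous legendrian varieties.
Alekseevsky and Cort\'es \cite[\S3]{AC} had classified the symplectic modules with a Lagrangian
highest weight orbit. Landsberg and Manivel \cite[\S2]{LM2} use an identity between Chern classes,
together with the Kobayashi--Ochiai theorem for products, and with Snow's computation of indices and a
check of the surviving cases for Picard number one. The proof below produces no candidates that have
to be eliminated in this way.

The idea of recovering $\s$ from its subadjoint variety is not new; see Mukai \cite{M} and Landsberg
and Manivel \cite{LM1}. The latter also use the Casimir operator, acting on $\Lambda^2V$. Their
construction starts from a variety already known to be Hermitian symmetric, whose tangent lines span
a hyperplane of $\P(\Lambda^2V)$. Neither property has to be established here.

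Two recent characterisations start from other hypotheses: Hwang's \cite{Hw}, by the isotropy
representation, and Ye's \cite{Y}, by the dual variety being a quartic hypersurface. Ye's proof is
the closest to mine. By a degeneration argument he shows that the polarised equation $Q$ of the dual
variety satisfies $Q(z,z,x,y)=c\,\omega(z,x)\,\omega(z,y)$ for $z\in\hat X$, with $c\neq 0$. He
derives Freudenthal's identity from this with moving frames, builds $\s$, and identifies $X$ by a
theorem of Kaji and Yasukura. In the present setting the same relation holds for the form
$\omega(\tau(\cdot,\cdot,\cdot),\cdot)$ given by \eqref{tau}, as a direct consequence of lemmas
\ref{dictionary} and \ref{casimir}. No triple system identity has to be derived from it, because
lemma \ref{dictionary} places the relevant operators in $\g$ at once.

\section{Two lemmas on representations}\label{representations}

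From now on $X$ is legendrian and generated by quadrics. Recall Borel's theorem
\cite[10.4]{Bor}: a connected solvable linear algebraic group acting on a non-empty projective variety
has a fixed point.

\begin{lem}\label{semisimple}
The group $G$ is semisimple, $V$ is an irreducible $G$-module, and $\hat X\setminus\{0\}$ is the orbit
of a highest weight vector $v$.
\end{lem}

\begin{prf}
The radical $R$ of $G$ fixes a point of $X$. As $R$ is normal and $G$ is transitive, $R$ fixes every
point of $X$. So for $r\in R$ the cone $\hat X$ is covered by the eigenspaces of $r$. Being
irreducible, it lies in one of them. Since $\hat X$ spans $V$, the element $r$ is a scalar, and
$r=\pm1$ because it preserves $\omega$. But $R$ is connected, so it is trivial.

A Borel subgroup of $G$ fixes some $[v]\in X$. Then $v$ is a highest weight vector, so it generates an
irreducible submodule. This submodule contains $Gv=\hat X\setminus\{0\}$, so it is $V$.
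\end{prf}

Fix a Cartan subalgebra $\h\subset\g$ inside the Borel subalgebra just used, and let $\lambda$ be the
weight of $v$. Since $\dim V\ge2$, we have $\lambda\ne0$. The Killing form induces a positive definite
form on the real span of the weights. Rescale it so that $(\lambda,\lambda)=1$, and let
$A_1,\dots,A_d$ be an orthonormal basis of $\g$ for the rescaled form. The \textbf{Casimir tensor}
$\sum_iA_i\otimes A_i$ is $G$-invariant.

\begin{lem}\label{casimir}
For every $z\in\hat X$ one has $\sum_iA_iz\otimes A_iz=z\otimes z$.
\end{lem}

\begin{prf}
By invariance it suffices to take $z=v$. The Casimir tensor can be computed from any pair of dual
bases. With an orthonormal basis $H_j$ of $\h$ and root vectors normalised by
$(E_\beta,E_{-\beta})=1$, it equals
$$\sum_jH_j\otimes H_j+\sum_{\beta>0}\bigl(E_\beta\otimes E_{-\beta}+E_{-\beta}\otimes E_\beta\bigr).$$
The second sum kills $v\otimes v$, because $E_\beta v=0$ for $\beta>0$. The first multiplies it by
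$\sum_j\lambda(H_j)^2=(\lambda,\lambda)=1$.
\end{prf}

\section{Legendrian varieties generated by quadrics}\label{quadrics}

\subsection{The basic formula}

For $x,y\in V$ put
\begin{equation}\label{D}
D(x,y):=x\odot y-\sum_i(A_ix)\odot(A_iy)-\sum_i\omega(A_ix,y)\,A_i\ \in\ \gsp(V).
\end{equation}
The map $D$ is bilinear and symmetric. It is $G$-equivariant, since $\omega$ and the Casimir tensor
are invariant.

\begin{prop}\label{key}\hfill
\begin{itemize}
\item[(i)] $D(x,y)\in\g$ for all $x,y\in V$.
\item[(ii)] The vector $\tau(x,y,z):=(x\odot y)z-D(x,y)z$ is symmetric in $x,y,z\in V$.
\end{itemize}
\end{prop}

\begin{prf}
(i) The last sum in \eqref{D} lies in $\g$. By \eqref{product} and the symmetry of
$\omega(A_i\,\cdot,\cdot)$, the rest of \eqref{D} corresponds to the quadratic form
$$z\longmapsto 2\,\omega(z,x)\,\omega(z,y)-2\sum_i\omega(A_iz,x)\,\omega(A_iz,y).$$
This form vanishes on $\hat X$ by lemma \ref{casimir}. So the rest lies in $\g$ too, by
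lemma \ref{dictionary}.

(ii) Expanding with \eqref{product} gives
\begin{equation}\label{tau}
\tau(x,y,z)=\sum_i\bigl(\omega(A_ix,z)\,A_iy+\omega(A_iy,z)\,A_ix+\omega(A_ix,y)\,A_iz\bigr),
\end{equation}
which is symmetric because each form $\omega(A_i\,\cdot,\cdot)$ is.
\end{prf}

\subsection{The simple Lie algebra}\label{bracket}

Let $U=\C^2$ with a symplectic form $\varepsilon$, so that $a\odot b\in\gsp(U)=\gsl(U)$ for
$a,b\in U$. Set
$$\s:=\s_{\mathrm{even}}\oplus\s_{\mathrm{odd}},\qquad
\s_{\mathrm{even}}:=\gsl(U)\oplus\g,\qquad
\s_{\mathrm{odd}}:=U\otimes V.$$
Define an antisymmetric bracket on $\s$ as follows. On $\s_{\mathrm{even}}$ it is the bracket of the
direct sum. The bracket of an even element with an odd one is given by the natural action. Finally,
\begin{equation}\label{odd}
[a\otimes x,\ b\otimes y]:=\omega(x,y)\,a\odot b+\varepsilon(a,b)\,D(x,y).
\end{equation}
The right hand side is antisymmetric in the two arguments, and it belongs to $\s_{\mathrm{even}}$ by
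proposition \ref{key}(i).

Let $H\in\gsl(U)$ have eigenvectors $e_+,e_-$ with eigenvalues $1,-1$. The eigenspaces $\s^{(j)}$ of
$[H,\cdot]$, indexed by their eigenvalues, are
\begin{equation}\label{grading}
\s^{(0)}=\C H\oplus\g,\qquad
\s^{(\pm1)}=e_\pm\otimes V,\qquad
\s^{(\pm2)}=\C\,e_\pm\odot e_\pm.
\end{equation}

\begin{theo}\label{simple}
$\s$ is a simple Lie algebra.
\end{theo}

\begin{prf}
If at least one of the three arguments is even, the Jacobi identity holds because
$\s_{\mathrm{even}}$ is a Lie algebra, $\s_{\mathrm{odd}}$ is a module over it and \eqref{odd} is
equivariant. For three odd arguments,
$$\bigl[[a\otimes x,b\otimes y],c\otimes z\bigr]
=\bigl(\varepsilon(a,c)\,b+\varepsilon(b,c)\,a\bigr)\otimes\omega(x,y)\,z
+\varepsilon(a,b)\,c\otimes D(x,y)z.$$
Add the three cyclic permutations of this expression and group the nine terms by their first tensor
factor. The factor $\varepsilon(a,b)\,c$ is accompanied by
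$$D(x,y)z-\omega(y,z)\,x-\omega(x,z)\,y=-\tau(x,y,z),$$
and the other two groups are cyclic permutations of this one. By proposition \ref{key}(ii) the total is
$$-\bigl(\varepsilon(a,b)\,c+\varepsilon(b,c)\,a+\varepsilon(c,a)\,b\bigr)\otimes\tau(x,y,z).$$
The first factor is alternating in three vectors of a plane, so it is zero. Hence $\s$ is a Lie
algebra.

A non-zero ideal is stable under $[H,\cdot]$, so by \eqref{grading} it is the sum of its even and odd
parts. Its odd part is non-zero, since $\s_{\mathrm{even}}$ acts faithfully on $U\otimes V$. By lemma
\ref{semisimple} this action is irreducible. Thus every non-zero ideal contains $U\otimes V$. Such an
ideal is not abelian, as $[e_+\otimes x,e_+\otimes y]=\omega(x,y)\,e_+\odot e_+$, so $\s$ is
semisimple. Any two non-zero ideals have non-zero intersection, so $\s$ is simple.
\end{prf}

\subsection{Classification}

\begin{theo}[Buczy\'nski]\label{final}
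Let $X\subset\P(V)$ be a smooth irreducible legendrian variety generated by quadrics. Then $X$ is
homogeneous under a subgroup of $\Sp(V)$, and it is a subadjoint variety. Explicitly, up to projective
equivalence it is one of:
\begin{itemize}
\item the twisted cubic in $\P^3$;
\item the Segre product $\P^1\times Q^{n-2}\subset\P^{2n-1}$ of a line and a smooth quadric, $n\ge3$;
\item the Lagrangian Grassmannian $Gr_L(3,6)\subset\P^{13}$;
\item the Grassmannian $Gr(3,6)\subset\P^{19}$;
\item the spinor variety $\mathbb{S}_6\subset\P^{31}$;
\item the $27$-dimensional variety $E_7/P_7\subset\P^{55}$.
\end{itemize}
\end{theo}

\begin{prf}
Homogeneity is theorem \ref{homogeneous}. In the simple Lie algebra $\s$ of theorem \ref{simple}, the
subalgebra $\C H\oplus\h$ acts diagonalisably and, by \eqref{grading}, is its own centraliser. So it is
a Cartan subalgebra. Take as positive roots those which are positive on $H$, together with the
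positive roots of $\g$.

The line $\s^{(2)}$ commutes with $\g$, $\s^{(1)}$ and $\s^{(2)}$, hence with all positive root vectors.
Its root is therefore the highest root $\theta$. Moreover $H\in[\s^{(2)},\s^{(-2)}]$ and
$\theta(H)=2$, so $H=\theta^\vee$. Thus \eqref{grading} is the grading of definition
\ref{def_subadjoint}, with $\s_0'=\g$ and $\s_1\simeq V$.

By lemma \ref{semisimple}, $\g$ is semisimple, $V$ is irreducible and $X$ is the orbit of the highest
weight line. Also $X\ne\P(V)$, since $\dim X=n-1$. So $X$ is the subadjoint variety of $\s$, and
proposition \ref{list} gives the list.
\end{prf}

\end{document}
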